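\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varsigma}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\cd}{\mathrm{coh\text{-}dim}_{Dol}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}

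\title[A short proof of Mondello's bound]{A short proof of Mondello's bound\\ on the cohomological dimension\\ of the moduli space of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann surfaces, moduli space, Prym differentials, $q$-convexity}
\subjclass{32G15, 32F10, 30F30}

\begin{abstract}
Mondello proved that the Dolbeault cohomological dimension of $\M_{g,n}$ is at most $2g-2$ for $n=0$ and at most $2g-1$ for $n>0$. His proof stratifies the Hodge bundle and thickens the strata to an open cover. We deduce the same bounds from one smooth function on $\M_{g,1}$: the logarithm of the area of the flat metric whose only cone point is the marked point, normalized there by the hyperbolic metric. This function is proper, and a Schiffer variation shows that its complex Hessian has at least $g-1$ positive eigenvalues everywhere. It also follows that $\M_{g,n}$ is $2g$-complete for all $n\geq 1$.
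\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cohomological dimension of $\M_{g,n}$}

Fix $g\geq 2$, and let $\M_{g,n}$ be the complex orbifold that parametrizes compact Riemann surfaces of genus $g$ with $n$ distinct marked points. Following \cite{mondello}, we write $\cd(X)$ for the largest $q$ such that some coherent analytic sheaf $\F$ on $X$ has $H^q(X;\F)\neq 0$. Put $\eps_0=0$, and $\eps_n=1$ if $n\geq 1$.

Harer's work \cite{harer} implies that $\cd(\M_{g,n})\geq g-2+\eps_n$, and Looijenga asked whether equality holds. We give a new proof of the following upper bound, which is the main theorem of \cite{mondello}.

\begin{maintheorem}[Mondello]\label{mthm:cohdim}
If $g\geq 2$ and $n\geq 0$, then
\[
\cd(\M_{g,n})\leq 2g-2+\eps_n .
\]
\end{maintheorem}

A smooth function $\xi:X\to\RR$ is an \emph{exhaustion function} if all the sets $\{\xi\leq c\}$ are compact. It is \emph{strongly $(q+1)$-convex} if $\ddb\xi$ has at least $\dim_\CC X-q$ positive eigenvalues at every point. One calls $X$ \emph{$(q+1)$-complete} if it carries a function with both properties. Theorem~\ref{mthm:cohdim} will follow from a stronger statement, which appears to be new.

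\begin{maintheorem}\label{mthm:complete}
If $g\geq 2$ and $n\geq 1$, then $\M_{g,n}$ is $2g$-complete.
\end{maintheorem}

\subsection{Classical results used in the proof}\label{sec:classical}

Besides textbook material on Riemann surfaces, their deformations and direct images of coherent sheaves, we use the following facts.

\begin{itemize}
\item[(C1)] (Andreotti--Grauert \cite{ag}; \cite[IX, Corollary 4.11]{demailly}.) A $(q+1)$-complete complex manifold $X$ has $\cd(X)\leq q$.
\item[(C2)] (Wolpert \cite{wolpert}; see also \cite[Main Theorem]{schumacher}.) Let $Y\to X$ be a holomorphic family of compact Riemann surfaces of genus $g\geq2$ over a complex manifold, with everywhere injective Kodaira--Spencer map. The hyperbolic metrics of the fibers define a smooth metric on the vertical tangent bundle, and $\ddb\log|e|^2_{\hyp}$ is positive-definite on $Y$ for every local holomorphic frame $e$ of this bundle.
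\item[(C3)] (Collar lemma \cite[Chapter 4]{buser}.) A simple closed geodesic on a compact hyperbolic Riemann surface is the core of an embedded annulus whose modulus depends only on the length of the geodesic, and tends to $\infty$ as this length tends to $0$.
\item[(C4)] (Mumford \cite{mumford}.) For every $\varepsilon>0$, the surfaces with no closed hyperbolic geodesic shorter than $\varepsilon$ form a compact subset of $\M_g$.
\end{itemize}

Fact (C2) is proved by differentiating the constant curvature equation twice and applying the minimum principle on a fiber; see \cite[Section 4]{schumacher}. No result of \cite{mondello} is assumed.

\subsection{Known results}

The answer to Looijenga's question is positive for $g\leq 5$ by \cite{fp}. In every genus it is supported by Diaz's bound on compact subvarieties of $\M_g$ \cite{diaz} and by Looijenga's vanishing theorem for tautological classes \cite{looijenga}.

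To our knowledge, the only earlier proof of Theorem~\ref{mthm:cohdim} is the original one. It takes place on the projectivized Hodge bundle, stratified by the orders of the zeros. Period coordinates are used to build a non-smooth exhaustion function on each stratum from the area and the lengths of saddle connections. The strata are then thickened to an open cover with controlled nerve, the functions are extended, corrected in the transverse directions and smoothed, and a Mayer--Vietoris spectral sequence gives the bound. That method also bounds the cohomological dimension of the strata and of their closures, which we do not discuss; see \cite{chen-yu} for a recent survey.

\subsection{Strategy of the proof}

\subsubsection{One zero and no strata}
Strata appear in \cite{mondello} because the zeros of an Abelian differential can collide. If we allow differentials with values in a flat unitary line bundle, then \emph{every} pointed surface $(C,p)$ carries an essentially unique differential $\ph$ whose only zero is $p$. We can therefore work directly on $\M_{g,1}$. We normalize the leading coefficient of $\ph$ at $p$ by the hyperbolic metric, and let $\xi(C,p)$ be the logarithm of the area $A(\ph)$.

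\subsubsection{Complex Hessian}
Adding a small holomorphic form $\alpha$ to $\ph$ splits the zero. We merge the zeros again by cutting out a disk around $p$ and gluing in another one, which does not change the area. Along the resulting family, $\xi$ is the sum of the plurisubharmonic function $\log A(\ph+\alpha)$ and of a term governed by (C2). By Riemann--Roch, the family moves in at least $g-1$ directions of $\M_{g,1}$.

\subsubsection{Properness}
If the area is bounded, the normalization at $p$ prevents non-contractible loops from being short in the flat metric. This bounds the moduli of annuli in $C$, and (C3) and (C4) apply.

\subsubsection{Origin of the ideas}
From \cite{mondello} we take the plan of applying (C1) to a function made from the flat area, and the observation that the logarithm of the area is plurisubharmonic when the absolute periods move within a fixed $H^{1,0}$. Flat metrics with prescribed cone points were classified by Troyanov \cite{troyanov}. Our families lie in the leaves of Veech's foliation by constant holonomy, along which he studied the area as a Hermitian form \cite{veech}; see also \cite{sauvaget}, where the area is treated as a metric on a line bundle. Grushevsky and Krichever \cite{gk} used another foliation with complex leaves to reprove Diaz's bound. The cut-and-paste operation is Schiffer's interior variation \cite{schiffer}. Our use of (C2) is a metric analogue of Chen's use of positive divisor classes to exclude complete curves from strata \cite{chen}.

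\section{Prym differentials with a single zero}\label{sec:prym}

This section introduces the differential attached to a pointed surface and a family of deformations along which it can be written down. Throughout, we set
\[
m:=2g-1 .
\]

\subsection{Moduli of Riemann surfaces}\label{sec:moduli}

Let $X_n$ be the moduli space of $n$-pointed surfaces of genus $g$ with a symplectic level $3$ structure (see \cite{acg}). It is a complex manifold of dimension $3g-3+n$ with a universal family, and $\M_{g,n}=[X_n/G]$ for the finite group $G=\mathrm{Sp}_{2g}(\ZZ/3)$. Functions on $\M_{g,n}$ are $G$-invariant functions on $X_n$. The cohomology of a coherent sheaf on $\M_{g,n}$ is the $G$-invariant part of the cohomology of its pull-back, so
\begin{equation}\label{eq:level}
\cd(\M_{g,n})\leq\cd(X_n).
\end{equation}

The space $X_{n+1}$ is the complement of the $n$ marked sections in the universal family over $X_n$. In particular, $X_1\to X_0$ is the universal family. Its vertical tangent bundle $\T$ has fiber $T_pC$ at $(C,p)$. By (C2), the form
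\[
\Theta:=\ddb\log|e|^2_{\hyp}\qquad(e\text{ a local holomorphic frame of }\T)
\]
is positive-definite on $X_1$. We normalize hyperbolic metrics so that they lift to $|dz|/(1-|z|^2)$ on the unit disk $\DD$. Finally, the Kodaira--Spencer map identifies the tangent space of $X_1$ at $(C,p)$ with $H^1(C;T_C(-p))$.

\subsection{Prym differentials}

Let $L$ be a holomorphic line bundle on $C$ with a flat Hermitian metric. Over any disk, and over the universal cover, $L$ has a holomorphic frame of norm $1$, which we call a \emph{unit frame}. Sections of $L$ and of $K_C\otimes L$ will always be written in unit frames. The \emph{area}
\[
A(\alpha):=\frac{i}{2}\int_C\alpha\wedge\overline{\alpha}
\]
is the square of a Hermitian norm on $H^0(C;K_C\otimes L)$.

\begin{definition}
A \emph{Prym differential for $(C,p)$} is a pair $(L,\ph)$, where $L$ is as above and $\ph\in H^0(C;K_C\otimes L)$ has divisor $(m-1)p$.
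\end{definition}

For such a pair, $|\ph|^2$ is a flat metric on $C\setminus\{p\}$ with a cone point of angle $2\pi m$ at $p$.

\begin{lemma}[Existence and uniqueness]\label{lemma:prym}
Every $(C,p)$ has a Prym differential, and the metric $|\ph|^2$ is unique up to a constant factor. Prym differentials can be chosen to depend smoothly on $(C,p)\in X_1$.
\end{lemma}

\begin{proof}
Take $L=\Ocal_C((m-1)p)\otimes K_C^{-1}$, and let $\ph$ be the canonical section of $K_C\otimes L=\Ocal_C((m-1)p)$. These are the restrictions of a line bundle and a section on the universal family over $X_1$. Give that line bundle any smooth metric. Since $\deg L=0$, the curvature has integral zero on each fiber $C$. Solving a Poisson equation, we find a unique real function $u$ on $C$ with $u(p)=0$ such that the metric becomes flat on $C$ after multiplication by $e^{u}$. By elliptic regularity with parameters, $u$ is smooth on the universal family.

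If $(L',\ph')$ is another Prym differential for $(C,p)$, then $\log|\ph'/\ph|$ is harmonic on all of $C$, hence constant.
\end{proof}

\subsection{Schiffer variations}\label{sec:schiffer}

Fix $(C,p)\in X_1$ and a Prym differential $(L,\ph)$. Choose a unit frame near $p$ and a coordinate $z$ centered at $p$ such that $\ph=d(z^m)$. After rescaling $z$ and $\ph$, we may assume that this holds on a coordinate disk $\Delta=\{|z|<4\}$. Consider the vector space
\[
V:=\big\{(\alpha,f)\in H^0(C;K_C\otimes L)\oplus\Ocal(\Delta)\ \big|\ df=\alpha|_\Delta\big\}.
\]
Because $\deg L=0$, the numbers $h^0(L)$ and $h^0(L^{-1})$ are both $1$ if $L$ is trivial and both $0$ otherwise. So Riemann--Roch gives
\begin{equation}\label{eq:dim}
\dim V=1+h^0(K_C\otimes L)=g+h^0(L).
\end{equation}

For $t=(\alpha,f)$ in a small ball $B\subset V$ centered at $0$, put
\[
w_t(z):=z\left(1+\frac{f(z)}{z^m}\right)^{1/m},\qquad \tfrac12<|z|<3,
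\]
using the principal branch. This is holomorphic in $(t,z)$, and
\begin{equation}\label{eq:w}
w_0=z,\qquad w_t^m=z^m+f .
\end{equation}
If $B$ is small enough, $w_t$ embeds $\{1\leq|z|\leq2\}$ as a ring around the origin of the $w$-plane. Let $D_t$ be the disk bounded by the outer curve $w_t(\{|z|=2\})$, and let $U:=C\setminus\{|z|\leq1\}$. Gluing $U$ to $D_t$ by the map $w_t$ on $\{1<|z|<2\}$, we get a compact Riemann surface $C_t$ with a marked point $p_t=\{w=0\}$. These surfaces form a holomorphic family over $B$ with central fiber $(C,p)$, and so they define a holomorphic map
\[
\kappa:B\to X_1,\qquad \kappa(t)=(C_t,p_t).
\]

\begin{lemma}[Area along the variation]\label{lemma:area}
For small $t=(\alpha,f)$, the surface $(C_t,p_t)$ has a Prym differential $(L_t,\ph_t)$ such that $\ph_t=d(w^m)$ on $D_t$ and $A(\ph_t)=A(\ph+\alpha)$.
\end{lemma}

\begin{proof}
Use the chosen unit frame to glue $L|_U$ to the trivial Hermitian line bundle on $D_t$, and call the result $L_t$. By \eqref{eq:w}, the forms $\ph+\alpha$ on $U$ and $d(w^m)$ on $D_t$ glue to an $L_t$-valued holomorphic form $\ph_t$. For small $t$ it has no zeros in $U$, so its divisor is $(m-1)p_t$.

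Outside $\{|z|<2\}$, the two areas are given by the same integral. For the remaining parts, put $\Phi=z^m+f$. Applying Stokes' theorem twice gives
\[
\int_{D_t}d(w^m)\wedge d(\overline{w}^{\,m})
=\int_{|z|=2}\Phi\,d\overline{\Phi}
=\int_{|z|<2}(\ph+\alpha)\wedge\overline{(\ph+\alpha)} .\qedhere
\]
\end{proof}

\begin{lemma}[Rank of the variation]\label{lemma:rank}
The linear map $d\kappa_0:V\to H^1(C;T_C(-p))$ has rank at least $g-1$.
\end{lemma}

\begin{proof}
Let $t=(\alpha,f)\in V$. Up to sign, $d\kappa_0(t)$ is the \v{C}ech class, for the cover $\{U,D_0\}$, of the vector field
\[
v=\frac{d}{ds}\Big|_{s=0}w_{st}(z)\,\pa_z=\frac{f(z)}{mz^{m-1}}\,\pa_z
\]
on $U\cap D_0$. Note that $\ph(v)=f$.

Suppose that this class vanishes. Then $v=v'-v''$ for holomorphic vector fields $v'$ on $U$ and $v''$ on $D_0$, with $v''(p)=0$. Hence $\ph(v')$ on $U$ and $f+\ph(v'')$ on $D_0$ glue to a section $\sigma\in H^0(C;L)$. The function $|\sigma|^2$ is subharmonic on $C$, hence constant, and so $\sigma$ is constant in our unit frame.

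Since $\ph(v'')=O(z^m)$, we get $f=\sigma+O(z^m)$. Thus $\alpha=df$ vanishes at $p$ to order at least $m-1$. It follows that $\alpha/\ph$ is a holomorphic function on $C$, that is, a constant $c$. Therefore
\[
t=(c\ph,\ cz^m+\sigma)\qquad\text{with }c\in\CC,\ \sigma\in H^0(C;L).
\]
So $\dim\ker d\kappa_0\leq 1+h^0(L)$, and the claim follows from \eqref{eq:dim}.
\end{proof}

\section{The area functional}\label{sec:area}

We now define $\xi$, show that it is a strongly $2g$-convex exhaustion function, and deduce the two theorems.

\subsection{The normalized area}

Let $(L,\ph)$ be a Prym differential for $(C,p)$. In a coordinate $z$ centered at $p$, write $\ph=(az^{m-1}+O(z^m))\,dz$.

\begin{definition}
We set
\begin{equation}\label{eq:xi}
\xi(C,p):=\log\frac{A(\ph)}{|a|^2}+m\log|\pa_z|^2_{\hyp},
\end{equation}
where the hyperbolic norm of $\pa_z$ is taken at $p$.
\end{definition}

If $z=cz'+O(z'^2)$, then passing from $z$ to $z'$ multiplies $a$ by $c^m$ and the tangent vector by $c$. So \eqref{eq:xi} does not depend on the coordinate. It is also unchanged when $|\ph|^2$ is multiplied by a constant. By Lemma~\ref{lemma:prym}, $\xi$ is a well-defined smooth $G$-invariant function on $X_1$.

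\subsection{Complex Hessian}

\begin{proposition}[$\xi$ is strongly $2g$-convex]\label{prop:convex}
At every point of $X_1$, the form $\ddb\xi$ has at least $g-1$ positive eigenvalues.
\end{proposition}

\begin{proof}
Let $\kappa:B\to X_1$ be the variation of Section~\ref{sec:schiffer} through the given point. We compute \eqref{eq:xi} on $C_t$ with the differential $\ph_t$ and the coordinate $w$. By Lemma~\ref{lemma:area}, for $t=(\alpha,f)$ near $0$,
\[
\xi(\kappa(t))=\log A(\ph+\alpha)-\log m^2+m\log|\pa_w|^2_{\hyp}.
\]
The first term is plurisubharmonic in $t$, because $A$ is the square of a fixed Hermitian norm and $t\mapsto\ph+\alpha$ is affine. In the last term, the vectors $\pa_w\in T_{p_t}C_t$ form a holomorphic frame of $\kappa^*\T$. Hence
\[
\kappa^*(\ddb\xi)\geq m\,\kappa^*\Theta .
\]
Since $\Theta$ is positive-definite, $\ddb\xi$ is positive-definite on the image of $d\kappa_0$. This image has dimension at least $g-1$ by Lemma~\ref{lemma:rank}.
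\end{proof}

\subsection{Properness}

Write $C=\DD/\Gamma$, with $p$ the image of $0$. After rescaling $\ph$, its lift to $\DD$ is
\[
z^{m-1}F(z)\,dz,\qquad F(0)=1,
\]
where $F$ is holomorphic on $\DD$ and vanishes at every nonzero point of the orbit $\Gamma0$. We keep this normalization throughout the subsection. It gives $\xi(C,p)=\log A(\ph)$.

\begin{lemma}[No short flat loops]\label{lemma:loops}
For every $M>0$ there is an $\ell=\ell(g,M)>0$ with the following property: if $A(\ph)\leq M$, then every non-contractible closed curve in $C$ has $|\ph|$-length at least $\ell$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bound for $S:=\max_{|z|\leq1/2}|F|$.}
Let $r$ and $R$ be the hyperbolic radii of the disks $\{|z|\leq\frac14\}$ and $\{|z|\leq\frac34\}$, and let $N$ be the number of points of $\Gamma0$ in the smaller disk. A set of hyperbolic diameter at most $r$ contains at most $N$ points of $\Gamma0$, and a ball of radius $R$ is covered by $c_1$ such sets, for an absolute constant $c_1$. Since $d_{\hyp}(\gamma x,0)=d_{\hyp}(x,\gamma^{-1}0)$, each orbit $\Gamma x$ therefore has at most $c_1N$ points in the larger disk. So
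\[
\int_{|z|\leq3/4}|z^{m-1}F(z)|^2\,dx\,dy\leq c_1NM .
\]
The mean value inequality on disks of radius $\frac14$ centered on $\{|z|=\frac12\}$ now gives $S^2\leq c_2NM$, with $c_2$ depending only on $g$. On the other hand, $F(0)=1$ and $F$ has at least $N-1$ zeros in $\{|z|\leq\frac14\}$, so Jensen's formula gives $S\geq2^{N-1}$. Thus
\[
4^{N-1}\leq S^2\leq c_2NM .
\]
This bounds $N$, and then $S$, in terms of $g$ and $M$.

\emph{Step 2: loops through $p$.}
By Step 1 and Cauchy's estimates, there is a $\delta=\delta(g,M)\in(0,\frac14)$ such that $|F|\geq\frac12$ on $\{|z|\leq\delta\}$. A non-contractible loop based at $p$ lifts to a path from $0$ to a zero of $F$. This path leaves $\{|z|\leq\delta\}$, so its $|\ph|$-length is at least
\[
\ell:=\frac12\int_0^\delta\rho^{m-1}\,d\rho=\frac{\delta^m}{2m}.
\]

\emph{Step 3: arbitrary loops.}
By Arzel\`a--Ascoli, the non-contractible closed curves of minimal $|\ph|$-length form a non-empty compact family. Choose one, $\beta$, at minimal $|\ph|$-distance from $p$. Suppose that $\beta$ misses $p$. Then it is a closed geodesic of the oriented flat surface $C\setminus\{p\}$, and pushing it slightly to either side gives parallel closed geodesics of the same length. One of these is closer to $p$, because a shortest path from $\beta$ to $p$ leaves $\beta$ orthogonally. This contradicts the choice of $\beta$. So $\beta$ passes through $p$, and Step 2 applies to it.
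\end{proof}

\begin{proposition}[$\xi$ is an exhaustion function]\label{prop:proper}
For every $M>0$, the set $\{\xi\leq\log M\}\subset X_1$ is compact.
\end{proposition}

\begin{proof}
Let $(C,p)$ belong to this set, so that $A(\ph)\leq M$. A shortest closed hyperbolic geodesic of $C$ is simple. Its collar is conformal to a cylinder $(\RR/\ZZ)\times(0,H)$, where $H$ is the modulus. Write $|\ph|^2=\rho^2(dx^2+dy^2)$ on this cylinder. By Lemma~\ref{lemma:loops} and Cauchy--Schwarz,
\[
\ell^2H\leq\int_0^H\Big(\int_0^1\rho\,dx\Big)^2dy\leq\int_0^H\!\!\int_0^1\rho^2\,dx\,dy\leq M .
\]
By (C3), the hyperbolic length of the geodesic is bounded below by a positive constant depending only on $g$ and $M$. By (C4), $C$ lies in a fixed compact subset of $\M_g$. Since $X_1\to\M_g$ is proper and $\xi$ is continuous, the claim follows.
\end{proof}

\subsection{Cohomological dimension of $\M_{g,n}$}

It remains to change the number of marked points. This uses two general lemmas on families of curves, proved in Appendix~\ref{sec:appendix}.

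\begin{proof}[Proof of Theorem~\ref{mthm:complete}]
We have $\dim X_1-(g-1)=2g-1$. So by Propositions~\ref{prop:convex} and~\ref{prop:proper}, $\xi$ is a $G$-invariant strongly $2g$-convex exhaustion function on $X_1$. For $n\geq1$, Lemma~\ref{lemma:puncture} applied to the universal family over $X_n$ turns such a function on $X_n$ into one on $X_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:cohdim}]
For $n\geq1$, Theorem~\ref{mthm:complete} and (C1) give $\cd(X_n)\leq2g-1$. Lemma~\ref{lemma:leray} applied to $X_1\to X_0$ then gives $\cd(X_0)\leq2g-2$. We conclude by \eqref{eq:level}.
\end{proof}

\appendix

\section{Families of curves}\label{sec:appendix}

Let $\pi:Y\to X$ be a proper surjective holomorphic submersion between connected complex manifolds, with connected fibers of dimension $1$. The two arguments below are standard, and a version of the second appears in \cite[Appendix A]{mondello}.

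\subsection{Exhaustion functions}

\begin{lemma}[Removing sections]\label{lemma:puncture}
Let $D\subset Y$ be the union of $n\geq1$ disjoint holomorphic sections of $\pi$. If $X$ has a strongly $(q+1)$-convex exhaustion function $\eta$, then so does $Y\setminus D$. If a finite group acts on the family preserving $D$ and $\eta$, the new function can be chosen invariant.
\end{lemma}

\begin{proof}
The line bundle $\Ocal(D)$ has positive degree on the fibers, so it has a smooth metric whose curvature form $\theta$ is positive along the fibers. Indeed, such metrics exist locally over $X$, and their logarithms can be glued by a partition of unity on $X$. Let $s$ be the canonical section of $\Ocal(D)$, and put $u=-\log|s|^2$. Then $\ddb u=\theta$ on $Y\setminus D$, and $u\to+\infty$ along $D$. After multiplying the metric by a positive function on $X$, we may assume that $u\geq0$. If a finite group acts, we also average $u$ over it.

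Fix $y\in Y$, possibly in $D$. Near $\pi(y)$, choose a smooth complex subbundle $W\subset TX$ of corank at most $q$ on which $\ddb\eta$ is positive-definite. On $(d\pi)^{-1}W$, the form $\pi^*\ddb\eta$ is semipositive. Its kernel is the vertical line, on which $\theta$ is positive. Hence there are a neighborhood of $y$ and a constant $\lambda_0$ such that, on this neighborhood,
\[
\lambda\,\pi^*\ddb\eta+\theta\quad\text{is positive-definite on }(d\pi)^{-1}W\text{ for all }\lambda\geq\lambda_0 .
\]
Each sublevel set of $\eta\circ\pi$ is compact, so it is covered by finitely many such neighborhoods. We can therefore choose a smooth convex function $\chi$, with $\chi'\geq1$ growing fast enough, so that
\[
\chi'(\eta\circ\pi)\,\pi^*\ddb\eta+\theta
\]
has at least $\dim Y-q$ positive eigenvalues at every point of $Y$. This form is a lower bound for the complex Hessian of $\chi\circ\eta\circ\pi+u$, which is an exhaustion function on $Y\setminus D$.
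\end{proof}

\subsection{Cohomological dimension}

\begin{lemma}[Passing to the base]\label{lemma:leray}
We have $\cd(X)\leq\cd(Y)-1$.
\end{lemma}

\begin{proof}
Let $q=\cd(X)$, which is at most $\dim_\RR X$. Choose a coherent sheaf $\F$ with $H^q(X;\F)\neq0$, and put $\G=\pi^*\F\otimes\omega_\pi$, where $\omega_\pi$ is the relative canonical bundle.

Since the fibers are curves, $R^j\pi_*$ vanishes on coherent sheaves for $j\geq2$, and so $R^1\pi_*$ is right exact on them. The natural map $\F\otimes R^1\pi_*\omega_\pi\to R^1\pi_*\G$ is an isomorphism when $\F$ is free. By right exactness and local presentations, it is an isomorphism for every coherent $\F$. Relative duality gives $R^1\pi_*\omega_\pi\cong\Ocal_X$, so $R^1\pi_*\G\cong\F$.

The Leray spectral sequence of $\G$ has two rows, and it yields an exact sequence
\[
H^{q+1}(Y;\G)\longrightarrow H^q(X;\F)\longrightarrow H^{q+2}(X;\pi_*\G).
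\]
The sheaf $\pi_*\G$ is coherent by Grauert's direct image theorem, so the last group vanishes by the choice of $q$. Hence $H^{q+1}(Y;\G)\neq0$.
\end{proof}

\section{List of symbols}

{\small
\begin{tabular}{ll}
$m$ & the integer $2g-1$\\
$X_n$, $G$ & level $3$ cover of $\M_{g,n}$ and its Galois group\\
$\T$, $\Theta$ & line bundle on $X_1$ with fiber $T_pC$, and the positive form from (C2)\\
$(L,\ph)$ & Prym differential with divisor $(m-1)p$\\
$A$ & area of an $L$-valued holomorphic form\\
$V$ & space of $L$-valued holomorphic forms with a primitive near $p$\\
$\kappa$ & classifying map of the Schiffer variation\\
$\xi$ & logarithm of the normalized area
\end{tabular}
}

\end{document}
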